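# Multi-brane worlds without ghosts and general modifications of gravity at large scales

Claude

*Autonomous unpublished manuscript*

**Abstract**

Flat multi-brane worlds modify gravity at large scales when the warp factor has a throat, but the negative tension branes which produce the throat carry ghosts. We show that the ghosts can be removed without changing the geometry. Every warp factor on $S^1/Z_2$, including those of the "$+-+$", "$+--+$" and finite crystal models, is an exact solution of 5D Einstein gravity with one cubic Galileon whose linear spectrum has no ghosts and no tachyons. The scalar propagates at the speed of light, and all its modes can be made arbitrarily heavy and arbitrarily weakly coupled to matter. We obtain the necessary and sufficient condition for positive energy in this class of theories. We then show that any finite set of graviton masses and couplings is the entire spectrum of a stable model below an arbitrarily high scale, and we determine all the force laws that can be obtained. The results concern linear fluctuations, for which the van Dam–Veltman–Zakharov discontinuity remains.

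## 1 Introduction

In the Randall–Sundrum models [1] the Kaluza–Klein (KK) gravitons affect gravity only at short distances. This changes when a negative tension ("$-$") brane is placed in the interior of the fifth dimension. The "$+-+$" model [2] has one anomalously light graviton, and the model of Gregory, Rubakov and Sibiryakov (GRS) [3] has a graviton resonance. Kogan, Mouslopoulos, Papazoglou and Ross (KMPR) [4] studied the "$+--+$" model which connects the two, as well as a crystal of alternating branes. They found that gravity can pass from 4D to 5D and back to 4D as the distance grows.

These geometries violate the null energy condition, and the radion of the "$-$" brane is a ghost [5]. KMPR suggested that stabilisation, perhaps with an additional field, might remove the problem, but gave no model. Smooth versions of a "$-$" brane built from scalar fields were later found to be unstable [6].

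The known ghost-free brane models use other mechanisms. One is to curve the branes to $AdS_4$ [7], which hides the modification behind the curvature radius. Another is to add Einstein terms on the branes [8]. Closest to our aim are the works of Padilla [9], who obtained flat ghost-free bigravity in this way, and of Yamashita and Tanaka [10], who also made the radion heavy. The latter authors considered a throat and set it aside because it appeared to be unstable in general. There are also four-dimensional theories of multigravity [11], in which the mass terms are put in by hand.

Recent work restricts the spectrum further. For two-derivative couplings and amplitudes growing no faster than $E^2$, sum rules require the next graviton mass above $m_1$ to be at most $2m_1$ [12]. They also require a scalar of squared mass at most $\frac43m_1^2$ [13].

In this paper we keep the flat branes, the Einstein action and the throat, and change the matter which supports it. We use a bulk cubic Galileon, which lies outside the assumptions of [12, 13]. We obtain three results.

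1. Scalar fluctuations have non-negative energy if and only if two local inequalities hold. One of them replaces the null energy condition (Section 2).
2. These inequalities can be solved explicitly for every warp factor on the orbifold, with all scalars as heavy and as weakly coupled as we wish. In particular the 4D–5D–4D behaviour of [4] occurs in a linearly stable theory (Section 3).
3. Every finite spectrum of gravitons occurs in such a model. Every positive superposition of Yukawa potentials is reproduced to any accuracy over any finite range of distances, and no other force law occurs (Section 4).

The idea of using a Galileon comes from cosmology, where such fields violate the null energy condition without instability [14] and give bouncing solutions [15]. We borrow from Ijjas and Steinhardt [15] the method of choosing the background and the fluctuation coefficients first and reconstructing the Lagrangian afterwards. Our kinetic coefficient is the spacelike analogue of the one in the no-go theorems of [16]. Those theorems concern an infinite time axis, whereas an orbifold has ends. The cosmological analysis does not settle our problem, because the radion is a global mode and the sign of its norm depends on the boundaries. We therefore diagonalise the complete quadratic action, including the boundary and massless sectors.

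## 2 The Einstein–Galileon Model

We describe the orbifold by the interval $0\le y\le L$ and put matter on the brane at $y=0$. The vacuum metric is

$$ds^2=a(y)^2\eta_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad a=e^{-\sigma},\quad a(0)=1,\quad H\equiv a'/a. \tag{1}$$

The null energy condition reads $H'\le0$, and an intermediate "$-$" brane is an upward jump of $H$. We shall also use

$$z(y)=\int_0^y\frac{dy'}{a},\qquad \ell=z(L),\qquad I=\int_0^La^2dy .$$

Let $\phi$ be a bulk scalar with $X=g^{MN}\partial_M\phi\,\partial_N\phi>0$, and put $K=\nabla_M(\nabla^M\phi/\sqrt X)$. The action is

$$S=\frac{M^3}{2}\int d^5x\sqrt{-g}\,\big[R+P(\phi,X)-6W(\phi,X)K\big]+S_{GH}-\sum_{i=0,L}\tau_i\int d^4x\sqrt{-\gamma}, \tag{2}$$

where $S_{GH}$ is the Gibbons–Hawking term, $\gamma_{\mu\nu}$ is the induced metric and the $\tau_i$ are constants.

Integration by parts turns $-6WK$ into $G\,\Box_5\phi+XG_\phi+6\sqrt X\,W_\phi$, with $G_X=-6W_X/\sqrt X$. Thus (2) is the general cubic Galileon, and its field equations are of second order. The form (2) already includes the boundary term that such a field requires [17]. We hold $\phi$ at fixed values on the two boundaries, as in the stiff limit of the Goldberger–Wise mechanism [18]. The boundary metrics are varied freely.

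We consider vacua in which $\phi$ is strictly monotonic, and redefine it so that $\phi=y$. Any nearby configuration can be brought to the gauge $\phi=y$, in which the boundaries stay at $y=0,L$. The scalar equation then follows from the Einstein equations by the Bianchi identity. We write

$$ds^2=N^2dy^2+\gamma_{\mu\nu}(dx^\mu+N^\mu dy)(dx^\nu+N^\nu dy).$$

Here $X=N^{-2}$, and $K$ is the trace of the extrinsic curvature $K_{\mu\nu}$ of the slices. For symmetric tensors we define $\langle A,B\rangle=A^\mu_\mu B^\nu_\nu-A_{\mu\nu}B^{\mu\nu}$. Since

$$\langle K-W\gamma,K-W\gamma\rangle=\langle K,K\rangle-6WK+12W^2,$$

the action becomes

$$S=\frac{M^3}{2}\int d^4x\,dy\,N\sqrt{-\gamma}\,\big[R(\gamma)+\langle K-W\gamma,K-W\gamma\rangle+U\big]-\sum_i\tau_i\int d^4x\sqrt{-\gamma}, \tag{3}$$

with $U=P-12W^2$.

Up to a 4D divergence, $N\sqrt{-\gamma}\,K=\partial_y\sqrt{-\gamma}$. A function of $\phi$ can therefore be added to $W$ at the cost of changing $P$ and the $\tau_i$. We use this freedom to set $W=H$ at $N=1$, so that the boundary tensions are contained in the term $WK$.

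We now expand (3) about (1). The first term is a 4D divergence at linear order, and the second starts at quadratic order. Hence (1) solves all bulk and boundary equations if and only if

$$U=\partial_NU=0\quad\text{at }N=1,\qquad \tau_0=\tau_L=0. \tag{4}$$

The linear fluctuations depend only on $a$ and on the two functions

$$\Theta(y)=H+\partial_NW\big|_{N=1},\qquad Z(y)=-\tfrac12\partial_N^2U\big|_{N=1}. \tag{5}$$

Conversely, any three functions $a,\Theta,Z$ are realised by $\tau_i=0$ and

$$W=\Theta(\phi)+\big[H(\phi)-\Theta(\phi)\big]\sqrt X,\qquad P=12W^2-Z(\phi)\big(\sqrt X-1\big)^2. \tag{6}$$

A scalar without a Galileon term has $\Theta=H$. If also $Z=-3H'>0$, then (6) is the usual superpotential construction [18].

Put $\gamma_{\mu\nu}=a^2\hat g_{\mu\nu}$ and $N=1+\alpha$. The full non-linear action of the model (6) is then

$$S=\frac{M^3}{2}\int d^4x\,dy\sqrt{-\hat g}\,\Big\{a^2N R(\hat g)+\frac{a^4}{N}\big[\langle E,E\rangle-Z\alpha^2\big]\Big\}, \tag{7}$$

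$$E_{\mu\nu}=\tfrac12\big(\hat g'_{\mu\nu}-\hat\nabla_\mu N_\nu-\hat\nabla_\nu N_\mu\big)-\Theta\,\alpha\,\hat g_{\mu\nu},$$

where indices are moved with $\hat g$. No derivative of $a$ appears in (7). It therefore has a well-defined limit when $a$ develops kinks, and we use it to define the model with thin intermediate branes. From now on $a>0$ and $\Theta$ are continuous and piecewise smooth, and $Z$ is piecewise smooth. This covers thin and thick branes together.

### 2.1 The Fluctuations

For $\hat g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$, the quadratic part of (3) or (7) is

$$S_2=\frac{M^3}{2}\int d^4x\,dy\,\Big\{a^2\big[\mathcal L(h)+\alpha R_1(h)\big]+a^4\big[\langle E,E\rangle-Z\alpha^2\big]\Big\}. \tag{8}$$

Here $E_{\mu\nu}=\frac12(h'_{\mu\nu}-\partial_\mu N_\nu-\partial_\nu N_\mu)-\Theta\alpha\eta_{\mu\nu}$, and

$$R_1(h)=\partial^\mu\partial^\nu h_{\mu\nu}-\Box h,$$

$$\mathcal L(h)=-\tfrac14\partial_\lambda h_{\mu\nu}\partial^\lambda h^{\mu\nu}+\tfrac12\partial_\lambda h_{\mu\nu}\partial^\nu h^{\mu\lambda}-\tfrac12\partial_\mu h^{\mu\nu}\partial_\nu h+\tfrac14\partial_\mu h\,\partial^\mu h .$$

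Conserved matter on the visible brane adds $\frac12\int d^4x\,h_{\mu\nu}(x,0)T^{\mu\nu}$.

We diagonalise (8) by a change of variables which is local in $x^\mu$. No inverse of $\Box$ is used, so no massless mode can be lost. Given $\alpha$, define $\zeta$ and $\chi$ by

$$\zeta'=\Theta\alpha,\qquad \chi'=a^2(2\zeta+\alpha),\qquad \chi(0)=\chi(L)=0. \tag{9}$$

The condition at $y=L$ fixes the integration constant in $\zeta$ uniquely. Now put

$$h_{\mu\nu}=\tilde h_{\mu\nu}+2\zeta\eta_{\mu\nu},\qquad N_\mu=\tilde N_\mu+a^{-4}\partial_\mu\chi . \tag{10}$$

The first shift cancels the term $\Theta\alpha$ in $E_{\mu\nu}$. Up to 4D divergences,

$$\mathcal L(h)=\mathcal L(\tilde h)+2\zeta R_1(\tilde h)+6(\partial\zeta)^2,\qquad R_1(h)=R_1(\tilde h)-6\Box\zeta .$$

The only remaining mixing term is therefore $\chi'R_1(\tilde h)$. Since $\chi$ vanishes at both ends and $R_1$ annihilates $\partial_\mu N_\nu+\partial_\nu N_\mu$,

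$$\int\chi'R_1(\tilde h)=-\int\chi R_1(\tilde h')=-2\int\chi R_1(E)=2\int\langle\partial\partial\chi,E\rangle .$$

The quantity $\langle\partial\partial\chi,\partial\partial\chi\rangle$ is a 4D divergence. Hence the mixing term completes $a^4\langle E,E\rangle$ to $a^4\langle\tilde E,\tilde E\rangle$, where

$$\tilde E_{\mu\nu}=E_{\mu\nu}+a^{-4}\partial_\mu\partial_\nu\chi=\tfrac12\big(\tilde h'_{\mu\nu}-\partial_\mu\tilde N_\nu-\partial_\nu\tilde N_\mu\big).$$

The action has split into two independent parts,

$$S_2=\frac{M^3}{2}\int d^4x\,dy\,\big[a^2\mathcal L(\tilde h)+a^4\langle\tilde E,\tilde E\rangle\big]-\frac{M^3}{2}\int d^4x\,\big[6\,Q(\partial_\mu\alpha,\partial^\mu\alpha)+B(\alpha,\alpha)\big]. \tag{11}$$

The symmetric forms $Q$ and $B$ act on functions of $y$ and are given by

$$Q(\alpha,\alpha)=-\int_0^La^2(\zeta^2+\alpha\zeta)\,dy,\qquad B(\alpha,\alpha)=\int_0^La^4Z\alpha^2\,dy . \tag{12}$$

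The coupling to matter is $\frac12\tilde h_{\mu\nu}(x,0)T^{\mu\nu}+\zeta(x,0)T^\mu_\mu$.

### 2.2 Masses and Couplings

#### 2.2.1 The gravitons

Let $\psi_n$ be the eigenfunctions of

$$-(a^4\psi_n')'=m_n^2a^2\psi_n,\qquad \psi_n'(0)=\psi_n'(L)=0,\qquad\int_0^La^2\psi_n\psi_{n'}dy=\delta_{nn'} . \tag{13}$$

We have $0=m_0<m_1<\dots$ and $\psi_0=I^{-1/2}$. In terms of $z$ and $a^{3/2}\psi_n$, this is the Schrödinger problem of [4].

The derivatives $\psi_n'$ with $n\ge1$ obey $\int a^4\psi_n'\psi_{n'}'dy=m_n^2\delta_{nn'}$. They are complete, because every square integrable function is the derivative of a function in the form domain of (13). We may thus expand

$$\tilde h_{\mu\nu}=\sum_{n\ge0}h^{(n)}_{\mu\nu}(x)\psi_n,\qquad \tilde N_\mu=\sum_{n\ge1}A^{(n)}_\mu(x)\psi_n' .$$

The shift $h^{(n)}_{\mu\nu}\to h^{(n)}_{\mu\nu}+\partial_\mu A^{(n)}_\nu+\partial_\nu A^{(n)}_\mu$ removes all the vectors. The first part of (11) becomes

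$$\frac{M^3}{2}\sum_{n\ge0}\int d^4x\,\Big[\mathcal L(h^{(n)})+\frac{m_n^2}{4}\langle h^{(n)},h^{(n)}\rangle\Big].$$

This describes one massless graviton and a tower of Fierz–Pauli fields, all of positive norm. It does not depend on $\Theta$ or $Z$.

#### 2.2.2 The scalars

Using $a^2\alpha=\chi'-2a^2\zeta$ and integrating by parts, we find

$$Q=\int(a^2\zeta^2-\zeta\chi')\,dy=\int(a^2\zeta^2+\Theta\alpha\chi)\,dy=\int\Big(a^2\zeta^2-2\Theta\zeta\chi+\frac{\Theta}{a^2}\chi\chi'\Big)dy .$$

Put $\rho=\chi/a^2$ and $\Psi=\zeta-\Theta\rho$. A further integration by parts gives

$$Q=\int_0^La^2\Big(\Psi^2+\tfrac12D\rho^2\Big)dy,\qquad D\equiv2\Theta(H-\Theta)-\Theta' . \tag{14}$$

No boundary terms arise, since $\chi(0)=\chi(L)=0$. From (9) we also have

$$\Psi'+2\Theta\Psi=D\rho . \tag{15}$$

These formulae lead to the following criterion.

*The scalar fluctuations have non-negative energy if and only if $D\ge0$ and $Z\ge0$ throughout the interval. If $D$ and $Z$ are bounded below by positive constants, the scalar spectrum is discrete and every mode has positive norm and positive squared mass.*

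In the latter case we call the model *stable*.

To prove the criterion, note from (11) that the energy is non-negative exactly when $Q\ge0$ and $B\ge0$. The second condition is $Z\ge0$, and (14) shows that $D\ge0$ implies the first.

Suppose instead that $D<0$ on some subinterval. Take $\chi=\chi_*(y)\cos\omega y$, with $\chi_*$ smooth and supported there. Solve $\zeta'+2\Theta\zeta=\Theta\chi'/a^2$ with $\zeta(0)=0$, and set $\alpha=\chi'/a^2-2\zeta$. Then (9) holds and $\Psi(0)=0$. By (15) and the Riemann–Lebesgue lemma, $\Psi$ stays bounded and tends to zero as $\omega\to\infty$. Therefore

$$Q\to\tfrac14\int Da^{-2}\chi_*^2\,dy<0 .$$

Finally, let $D$ and $Z$ have positive lower bounds. Then $B$ is an inner product equivalent to that of $L^2(0,L)$. The form $Q$ is compact, because $\zeta$ and $\rho$ are obtained from $\alpha$ by integral operators with bounded kernels. It is also positive definite, since $Q=0$ forces $\rho=\zeta=0$ and hence $\alpha=0$. The spectral theorem gives a complete set $\alpha_j$ with

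$$Q(\alpha_i,\alpha_j)=\delta_{ij},\qquad B(\alpha_i,\alpha_j)=6\mu_j^2\delta_{ij},\qquad 0<\mu_1\le\mu_2\le\dots\to\infty . \tag{16}$$

The second part of (11) is thus a sum of ordinary scalars with masses $\mu_j$. This completes the proof.

#### 2.2.3 The gravitational potential

Let $c_n=\psi_n(0)^2$ and $s_j=\zeta_j(0)^2$, so that $c_0=1/I$. The $j$-th canonically normalised scalar couples to $T^\mu_\mu$ with strength $\zeta_j(0)/\sqrt{6M^3}$. The potential between two unit masses on the visible brane of a stable model is therefore

$$V(r)=-\frac{\Phi(r)}{8\pi M^3r},\qquad \Phi(r)=c_0+\frac43\sum_{n\ge1}c_ne^{-m_nr}+\frac13\sum_{j\ge1}s_je^{-\mu_jr}. \tag{17}$$

The factor $4/3$ is the usual one for a massive graviton [19].

### 2.3 The Ghost of the "$+-+$" Model

Without the Galileon term we have $\Theta=H$, so $D=-H'=\sigma''$. The condition $D\ge0$ is then the null energy condition. No choice of $P(\phi,X)$ can make a throat stable.

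As a check we recover the known ghost. Take $\Theta=H=-k$ for $y<l$ and $\Theta=H=k$ for $l<y<2l$. Equation (14) still holds, with $D=-2k\delta(y-l)$. By (15), $\Psi\propto a^{-2}$ on each side, and the continuity of $\zeta$ makes $\Psi$ jump by $-2k\rho(l)$.

The odd mode has $\Psi=\pm a^{-2}$, and hence $\rho(l)=e^{2kl}/k$ and $\zeta(0)=1$. Its norm is

$$Q=\frac{e^{2kl}-1}{k}-\frac{e^{2kl}}{k}=-\frac1k .$$

It contributes $-k/3$ to $\Phi$. For large $kl$ one has $c_1\simeq k$, so this cancels the excess $c_1/3$ due to the light graviton, in agreement with [5].

## 3 The Stable Multi-Brane Model

With the Galileon term, $b=\Theta-H$ is a free function, and

$$D=\sigma''-b'-2\Theta b .$$

By (14), $D$ is the inertia associated with the displacement $\rho$ along the fifth dimension. The term $-b'$ can cancel the negative inertia of a "$-$" brane. The compensating contribution would appear at an orbifold fixed point, where $\rho$ vanishes.

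Let $a$ be any warp factor, and choose any $\epsilon>0$ and $\kappa>0$. We take the model (6) with

$$u(y)=\int_y^La^2dy'+\epsilon Ie^{-2\kappa z(y)},\qquad \Theta=-\frac{a^2}{2u},\qquad Z=\frac{3\kappa\epsilon I\,a\,e^{-2\kappa z}}{u^2}. \tag{18}$$

The function $u$ is positive on the closed interval. Thus $\Theta$ and $Z$ are continuous, even across thin branes, and they are smooth if $a$ is.

Write $u'=-(a^2+f)$, where $f=2\kappa\epsilon Ie^{-2\kappa z}/a$. Differentiating (18) gives

$$\Theta'=2H\Theta-2\Theta^2-\frac{a^2f}{2u^2},\qquad\text{so that}\qquad D=\frac{a^2f}{2u^2}=\frac Z3>0 . \tag{19}$$

*The model (6), (18) is therefore stable for every warp factor, whatever the number, positions and tensions of its branes.*

### 3.1 The Scalar Spectrum

We regard functions of $y$ as functions of $z$, extend them as constants for $z>\ell$, and define the average

$$\overline F=2\kappa\int_0^\infty e^{-2\kappa z}F\,dz .$$

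Then $\int_0^LfF\,dy+u(L)F(L)=\epsilon I\,\overline F$. Since $u(0)=(1+\epsilon)I$, an integration by parts gives

$$\int_0^L(a^2F-uF')\,dy=(1+\epsilon)I\,F(0)-\epsilon I\,\overline F . \tag{20}$$

In the present model $a^2\alpha=-2u\zeta'$. Taking $F=\zeta$ in (20), the condition $\chi(L)=0$ becomes $(1+\epsilon)\zeta(0)=\epsilon\overline\zeta$. Taking $F=\zeta^2$ gives $Q$, while $B$ follows from (19):

$$Q=\epsilon I\,\overline{\zeta^2}-(1+\epsilon)I\,\zeta(0)^2,\qquad B=6\int_0^L a^2f\zeta'^2dy=6\epsilon I\,\overline{(\partial_z\zeta)^2}. \tag{21}$$

In the bulk the scalar Lagrangian is thus proportional to $e^{-2\kappa z}[(\partial_\mu\zeta)^2+(\partial_z\zeta)^2]$. The scalar propagates exactly on the light cone of (1).

It is convenient to use $v=\zeta-\zeta(0)$, which is an arbitrary function with square integrable derivative and $v(0)=0$. In terms of $v$,

$$\zeta(0)=\epsilon\,\overline v,\qquad Q=\epsilon I\big(\overline{v^2}+\epsilon\,\overline v^{\,2}\big),\qquad B=6\epsilon I\,\overline{(\partial_zv)^2}. \tag{22}$$

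To bound the masses, put $w=e^{-\kappa z}v$. This vanishes at $z=0$ and at infinity, so

$$\overline{(\partial_zv)^2}=2\kappa\int_0^\infty(\partial_zw+\kappa w)^2dz=2\kappa\int_0^\infty\big[(\partial_zw)^2+\kappa^2w^2\big]dz\ \ge\ \kappa^2\,\overline{v^2}.$$

Since $\overline v^{\,2}\le\overline{v^2}$ and $\mu_1^2=\min B/(6Q)$, we obtain

$$\mu_j^2\ \ge\ \frac{\kappa^2}{1+\epsilon}\qquad\text{for all }j. \tag{23}$$

The couplings obey an exact sum rule. By Parseval's identity, $\sum_js_j$ is the squared norm of the functional $\alpha\mapsto\zeta(0)$ with respect to $Q$. Hence

$$\sum_js_j=\sup_v\frac{\epsilon\,\overline v^{\,2}}{I\big(\overline{v^2}+\epsilon\,\overline v^{\,2}\big)}=\frac{\epsilon}{1+\epsilon}\,c_0 . \tag{24}$$

The supremum is approached by functions which are constant outside a shrinking neighbourhood of $z=0$.

It follows that the whole scalar tower changes the potential by a fraction of at most

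$$\frac\epsilon3\exp\Big(-\frac{\kappa r}{\sqrt{1+\epsilon}}\Big)$$

at every distance. The parameters $\epsilon$ and $\kappa$ are free, and the bounds (23) and (24) do not depend on the geometry.

### 3.2 Multigravity

The graviton masses and couplings are fixed by (13) alone, so we can take them from [2, 4]. We use the notation $x=kl$ and $x_-=kl_-$ of [4]. Here $k$ is the AdS curvature, $l$ is the length of an AdS segment and $l_-$ is that of the flat segment. The formulae below are the leading terms for large $x$.

#### 3.2.1 The "$+-+$" geometry

Here $m_1\simeq2\sqrt2\,ke^{-2x}$, $m_2\simeq3.83\,ke^{-x}$ and $c_0\simeq c_1\simeq k$. We choose $\kappa=\sqrt{1+\epsilon}\;m_2$. By (23), the only states below $m_2$ are the massless graviton and one massive graviton. The ratios $m_2/m_1$ and $\mu_1/m_1$ are at least of order $e^x$. This is flat bigravity produced by tunnelling through a throat, with no ghost and no light radion.

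#### 3.2.2 The "$+--+$" geometry

For $x_-\gg e^{2x}$ the light states have masses $m_n\simeq n\pi ke^{-x}/x_-$. Their couplings form a resonance, which in our normalisation reads

$$\frac{c_n}{\Delta m}\simeq\frac{4k}{\pi}\frac{r_c}{1+m_n^2r_c^2},\qquad r_c=\frac{e^{3x}}{2k}.$$

For small $\epsilon$, equation (17) gives

$$\Phi(r)\simeq\begin{cases}\dfrac{8k}{3}, & k^{-1}\ll r\ll r_c,\\[2mm] \dfrac{16k}{3\pi}\dfrac{r_c}{r}, & r_c\ll r\ll m_1^{-1},\\[2mm] \dfrac1I, & r\gg m_1^{-1}.\end{cases} \tag{25}$$

Gravity is 4D, then 5D, and then 4D again, and all the states exchanged have positive norm.

#### 3.2.3 The crystal

The construction applies equally to a crystal with any finite number of cells on the orbifold. The gravitons are those of the usual crystal, and one Galileon field removes the ghosts of all the "$-$" branes at once. Since (23) and (24) are uniform in $L$, the graviton potentials of the infinite crystal and of the GRS model are limits of the potentials of stable models.

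## 4 Models with a Prescribed Spectrum

Since stability no longer restricts the warp factor, we can choose the spectrum first and then find the geometry. Inverse spectral methods have been applied to KK masses before [20]. What Section 3 adds is a stable theory for each reconstructed metric.

### 4.1 Masses and Couplings

*Let $0=m_0<m_1<\dots<m_n$ and $c_0,\dots,c_n>0$ be given, and let $m_*>m_n$ be arbitrary. There is a stable model with a smooth warp factor whose only states of mass below $m_*$ are gravitons with exactly these masses and couplings.*

We use the following case of the Gelfand–Levitan theorem [21]. Suppose that $\lambda_0<\lambda_1<\dots$ are real and $c_j>0$, with $\lambda_j=(j\pi/\ell)^2$ and $c_j=2/\ell$ for all but finitely many $j$. Then there are a real potential $q$ and real numbers $\beta_0,\beta_\ell$ such that the problem

$$-\partial_z^2w+q(z)w=\lambda w,\qquad \partial_zw(0)=\beta_0w(0),\qquad\partial_zw(\ell)=\beta_\ell w(\ell) \tag{26}$$

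has exactly the eigenvalues $\lambda_j$. Its eigenfunctions, normalised by $w_j(0)=1$, satisfy $\int_0^\ell w_j^2dz=1/c_j$.

In this case $q$ is smooth. Indeed, the kernel of the Gelfand–Levitan equation is a finite sum of products of cosines. The equation, which is uniquely solvable for each $z$, reduces to a finite linear system with smooth coefficients.

Choose $\ell$ so small that $(n+1)\pi/\ell>m_*$. Take $\lambda_j=m_j^2$ and the given $c_j$ for $j\le n$, and the values $(j\pi/\ell)^2$ and $2/\ell$ for $j>n$. The ground state $w_0$ has eigenvalue zero and is positive on $[0,\ell]$. We define

$$a=w_0^{2/3},\qquad dy=a\,dz,\qquad\psi_j=\sqrt{c_j}\;\frac{w_j}{w_0}. \tag{27}$$

Equation (26) then gives

$$-\partial_z(a^3\partial_z\psi_j)=\lambda_ja^3\psi_j,$$

with $\partial_z\psi_j=0$ at both ends. Moreover $\int a^3\psi_j^2dz=1$ and $\psi_j(0)^2=c_j$. This is the problem (13) with the required data. Finally we use the model (18) with $\kappa>\sqrt{1+\epsilon}\;m_*$, so that (23) puts all the scalars above $m_*$.

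### 4.2 The Force Law

By (17), every stable model has

$$\Phi(r)=\int_{[0,\infty)} e^{-mr}d\nu(m) \tag{28}$$

for some positive measure $\nu$. Equivalently, by Bernstein's theorem, $\Phi$ is completely monotone. This is the only restriction.

*Let $\Phi_*$ be any non-zero function of the form (28), finite for $r>0$, and let $0<r_1<r_2$. There are stable models for which $\Phi/\Phi_*$ is arbitrarily close to one, uniformly on $[r_1,r_2]$.*

Since $\Phi_*\ge\Phi_*(r_2)>0$ on this range, it is enough to make the absolute error small. We first cut off the integral at a large mass. The error is at most its value at $r_1$, which tends to zero. We then replace the remaining measure by finitely many point masses at positive $m_j$, and add a small constant $c_0>0$. This approximates $\Phi_*$ uniformly by

$$c_0+\tfrac43\sum_{j=1}^nc_je^{-m_jr}.$$

We realise these data by the construction of Section 4.1. For $r\ge r_1$, the remaining gravitons and the scalars contribute at most

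$$\frac{8}{3\ell}\,\frac{1}{e^{\pi r_1/\ell}-1}+\frac{\epsilon c_0}{3}.$$

This tends to zero with $\ell$ and $\epsilon$, which proves the statement.

As an example take any $\delta>0$ and $r_a\ll r_b$, and let

$$\Phi_*(r)\propto\Big(1+\frac r{r_a}\Big)^{-\delta}+\Big(\frac{r_a}{r_b}\Big)^{\delta}.$$

The first term corresponds to $d\nu=r_a^\delta m^{\delta-1}e^{-mr_a}dm/\Gamma(\delta)$, and the second to a massless graviton. Gravity is 4D below $r_a$, follows the $(4+\delta)$-dimensional law between $r_a$ and $r_b$, and is 4D again beyond $r_b$. The pattern found in [4] is the case $\delta=1$. A single stable extra dimension can equally imitate six extra dimensions or a fractional number of them. Sums of such functions with widely separated scales give any finite number of these windows.

## 5 Discussion and Conclusions

We have shown that the ghost of the flat multi-brane models is a property of the matter used to support the throat, and is not forced by the geometry or by the light gravitons. With a cubic Galileon the condition $\sigma''\ge0$ is replaced by $D\ge0$, which can always be solved on an interval. There are two limitations, both of which apply to every stable model of the form (2).

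The first concerns the tensor structure. KMPR hoped that a stabilised model would also couple to matter and light as in general relativity. At the linear level this does not happen. In (17) all the $s_j$ are non-negative, so nothing cancels the factor $4/3$. In the first range of (25), for instance, the bending of light is $3/4$ of the Einstein value for the same Newton constant. Agreement with observation requires either light gravitons with $\sum c_n\ll c_0$, which Section 4.1 allows, or non-linear screening [22], which we have not studied.

The second concerns the size of the kinetic term. With $\theta=\Theta/a^2$, the definition of $D$ reads

$$\theta'=-\frac{D}{a^2}-2a^2\theta^2 . \tag{29}$$

In a stable model $\theta$ is strictly decreasing. It cannot be periodic, so the fixed points are essential to our construction. This is the counterpart of the cosmological no-go theorems [16].

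If $\theta(y_1)>0$, then $\theta>0$ and $(1/\theta)'\ge2a^2$ on $[0,y_1]$, which bounds $\theta(y_1)$ from above. The same argument on $[y_2,L]$ bounds $-\theta(y_2)$. Integrating (29), we find for $0<y_1<y_2<L$

$$\int_{y_1}^{y_2}\frac{D}{a^2}\,dy\ <\ \frac{1}{2\int_0^{y_1}a^2dy}+\frac{1}{2\int_{y_2}^La^2dy}. \tag{30}$$

For the "$+-+$" geometry with $y_1=L-y_2=1/k$, the right side is less than $3k$. The mean value of $D$ within a distance $1/k$ of the throat is therefore at most of order $k^2e^{-2x}$. A deep throat thus requires a tuned Lagrangian with a small scalar kinetic term. Taking $\kappa\ell$ large or $\epsilon$ small in (18) adds to this tuning.

For fixed $a,\Theta,Z$, the factor $M^3$ multiplies the whole action, so the canonically normalised interactions vanish as $M\to\infty$. For $k\sim M$ and a cosmological value of $m_1^{-1}$, however, we expect a low strong coupling scale, as in other theories of massive gravity. We have not computed it, and we make no claim about non-linear stability or an ultraviolet completion. Since our spectra can violate the bounds of [12, 13] by any factor, the assumptions on the interactions made there cannot be replaced by linear stability and second-order field equations in five dimensions.

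In summary, every flat warped geometry on $S^1/Z_2$ is a linearly stable vacuum of the explicit theory (6), (18), with scalars as heavy and as weakly coupled as desired. This gives ghost-free versions of the "$+-+$", "$+--+$" and finite crystal models. More generally, any finite set of gravitons can be the whole light spectrum, and positivity of the spectral measure is the only restriction on the static force law.
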